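# Four moves and a cancellation lemma: a short proof of the stable classification of branched $G$-covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Samperton proved that, in a stable range, connected branched $G$-covers of a surface are classified by their branch type and their branched Schur invariant. We give a short algebraic proof based on four moves on words. The proof also gives an explicit stable range, $2|G|+2$.

## 1. Introduction

Let $G$ be a finite group and $C\subseteq G$ a union of conjugacy classes, possibly empty. A *branch type* $v$ assigns an integer $v(\bar c)\ge0$ to each class $\bar c\subseteq C$. Put $n=\sum v(\bar c)$, and let $\Sigma_{g,n}$ be the pointed oriented surface of genus $g$ with $n$ punctures.

Let $R_{g,v}$ be the set of surjections $\pi_1(\Sigma_{g,n})\to G$ that send exactly $v(\bar c)$ of the counterclockwise puncture loops into each class $\bar c$. The pointed mapping class group $\mathrm{MCG}_*$ acts on $R_{g,v}$ and preserves the branched Schur invariant $\mathrm{sch}_C\in H_2(BG_C)$, which we recall in §2. Let $M(G)_C$ be the quotient of $H_2(G)$ by the subgroup generated by the *$C$-tori*. These are the classes of tori with commuting monodromies $c\in C$ and $b\in G$.

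Call $v$ *admissible* if $\sum v(\bar c)\,c=0$ in $G^{\mathrm{ab}}$. Otherwise the surface relation forces $R_{g,v}=\emptyset$, and there is nothing to classify.

**Theorem.** *Let $v$ be admissible, and assume one of the following.*

1. *$g\ge 2|G|+2$, and $v(\bar c)\ge1$ for every class $\bar c\subseteq C$.*
2. *$C$ generates $G$, $v(\bar c)\ge 2|G|+2$ for every class $\bar c\subseteq C$, and $g\ge0$ is arbitrary.*

*Then $\mathrm{sch}_C$ maps $R_{g,v}/\mathrm{MCG}_*$ bijectively onto a coset of $M(G)_C$ in $H_2(BG_C)$. Thus it is a complete invariant, and the orbits form a torsor for $M(G)_C$.*

### Previous results

With "large enough" in place of the numerical hypotheses, this is Samperton's theorem [S, Theorem 1.1]. It has several predecessors and relatives.

- The unbranched case is due to Dunfield and Thurston [DT]. It builds on Livingston's stable equivalence theorem [Li], which Zimmermann [Z] proved algebraically.
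- Catanese, Lönne and Perroni [CLP] extended Zimmermann's method to branched covers whose genus is large in terms of $G$ and $n$.
- The genus zero case is due to Conway–Parker and Fried–Völklein [FV], and in general to Ellenberg, Venkatesh and Westerland [EVW]. Wood [W] gives a short algebraic proof of that case. Lönne [Lö] develops the monoid approach to adding branch points further.

These arguments use the fact that a chain of surjections of finite sets is eventually bijective, so they give no stable range. Finding one is posed as a problem in [S, §4.1].

### What is new

The main contribution is the proof. The proof in [S] uses a classification of framed branched covers up to concordance, three-dimensional bordism, Heegaard splittings with the branch locus in bridge position, and the Hopf–Whitney theorem. It introduces negatively framed branch points and then removes them by a "dilation" procedure.

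We use none of this, and we assume no special case of the theorem. Beyond elementary algebraic topology, we quote only two classical facts: Hopf's formula, and the Dehn–Nielsen–Baer theorem, which serves only to realize four standard moves by diffeomorphisms.

The statement is also stronger than in [S]. The range is explicit, and part 1 needs only one puncture in each class. I know of no earlier explicit range for general $(G,C)$.

Several ideas are borrowed, although everything needed is proved here. Lemmas 1 and 2 adapt arguments of Conway–Parker [FV, Appendix] and of [DT, Proposition 6.16]. Lemma 4 is a form of Miller's theorem on relations among commutators [Mi]. Section 6 uses the lifting invariant of [FV, EVW, W]. Lemma 3 was suggested by Putman's complexes of subsurfaces with trivial monodromy [P], where the constant $2|G|+2$ also occurs. A comparison of left and right stabilization appears, in homological form, in recent work of Ma [Ma].

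## 2. Words and the Schur invariant

Write $N=|G|$, ${}^ka=kak^{-1}$ and $[a,b]=aba^{-1}b^{-1}$. We consider words in two kinds of letters:

- *punctures* $(c)$, with entry $c\in C$ and boundary $\partial(c)=c$;
- *handles* $\langle a,b\rangle$, with entries $a,b\in G$ and boundary $\partial\langle a,b\rangle=[a,b]$.

The boundary $\partial x$ of a word $x$ is the product of the boundaries of its letters. The word is *closed* if $\partial x=1$, and *full* if its entries generate $G$. It has *type* $(g,v)$ if it has $g$ handles and $v(\bar c)$ punctures in each class $\bar c$. Conjugating every entry by $k\in G$ gives a word ${}^kx$.

Let $\mathcal M$ be the monoid of words modulo the following moves, in which $x,y$ are letters:

$$
\begin{aligned}
&\text{(M1)}\quad && x\,y={}^{\partial x}y\;x &&\text{(braiding)},\\
&\text{(M2)} && \langle a,b\rangle=\langle ab,b\rangle=\langle a,ba\rangle &&\text{(Dehn twists)},\\
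&\text{(M3)} && x\,\langle a,b\rangle=\langle \partial x\cdot a,\,b\rangle\;{}^bx &&\text{(pushing $x$ around a handle)},\\
&\text{(M4)} && \langle a,b\rangle\,\langle {}^ba\cdot e,\,d\rangle={}^a\langle e,d\rangle\;\langle a,db\rangle\quad &&\text{(handle slide)}.
\end{aligned}
$$

Each move has the following property.

> **(F)** Regard the entries on the left as a basis of a free group. Then the entries on the right are also a basis, corresponding puncture entries are conjugate, and the two sides have the same boundary.

For example, both sides of (M4) have boundary $aede^{-1}ba^{-1}b^{-1}d^{-1}$.

Thus the moves preserve the type, the boundary, and the subgroup generated by the entries. They are also compatible with the action of $G$. By induction on length, (M1) and (M3) hold for arbitrary words $x,y$. In particular, **closed elements of $\mathcal M$ are central.**

Let $X_{g,v}\subseteq\mathcal M$ be the set of full elements of type $(g,v)$, and let $Y_{g,v}\subseteq X_{g,v}$ consist of the closed ones.

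### Words as surfaces

A word describes a boundary connected sum of once-punctured discs and one-holed tori, together with a homomorphism from its fundamental group to $G$. The base point lies on the boundary. The entries are the images of the standard free generators, and $\partial x$ is the image of the boundary loop. If the word is closed, we cap off the boundary with a disc.

We use the Dehn–Nielsen–Baer theorem in its version for surfaces with boundary [ZVC, §5.7]. Suppose that an isomorphism between the fundamental groups of two such surfaces preserves the boundary loop and matches the conjugacy classes of the oriented puncture loops. Then it is induced by a pointed orientation-preserving diffeomorphism.

By (F), this applies to each move. Every element of $R_{g,v}$ gives a word by evaluation on standard generators, so we obtain a surjection

$$Y_{g,v}\twoheadrightarrow R_{g,v}/\mathrm{MCG}_*.\tag{1}$$

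### The invariant

Let $L$ be the space of free loops in $BG$ whose conjugacy class lies in $C$. By definition,
$$BG_C=BG\cup(L\times D^2),$$
glued along the evaluation map $L\times S^1\to BG$.

Given a closed word, remove a small disc around each puncture of its surface and map the rest to $BG$, inducing the given homomorphism. The boundary of each removed disc becomes a point $\ell\in L$. Fill it in by $\{\ell\}\times D^2$. The image of the fundamental class in $H_2(BG_C)$ is $\mathrm{sch}_C$, which we abbreviate to $\mathrm{sch}$.

A homotopy of the map to $BG$ moves the points $\ell$ within $L$, so it extends over the discs. Hence $\mathrm{sch}$ is well defined and invariant under orientation-preserving diffeomorphisms, and in particular under the moves.

Let $\iota\colon H_2(G)\to H_2(BG_C)$ be induced by inclusion. We need three facts.

**(S1)** *For closed $x,y$ we have $\mathrm{sch}(xy)=\mathrm{sch}(x)+\mathrm{sch}(y)$.*

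Indeed, the map may be chosen constant on the circle separating the two summands.

**(S2)** *A closed word $w=\prod\langle a_i,b_i\rangle$ in handles defines a class $[w]\in H_2(G)$, and $\mathrm{sch}(w)=\iota[w]$. Every class in $H_2(G)$ arises this way.*

The first assertion is immediate from the definition. For the second, write $G=F/K$ with $F$ free. Hopf's formula [B, §II.5] states that
$$H_2(G)\cong (K\cap[F,F])/[F,K],$$
where $[w]$ corresponds to $\prod[\tilde a_i,\tilde b_i]$ for any lifts $\tilde a_i,\tilde b_i\in F$.

**(S3)** *The kernel of $\iota$ is generated by the $C$-tori. So $\iota$ identifies $M(G)_C$ with a subgroup of $H_2(BG_C)$.*

Indeed, excision and the Künneth formula give
$$H_3(BG_C,BG)\cong H_3(L\times D^2,L\times S^1)\cong H_1(L).$$
The connecting map to $H_2(BG)$ sends a loop in $L$ to the torus it sweeps out. Up to sign, these are exactly the $C$-tori.

Since $\mathrm{sch}$ factors through the surjection (1), **it suffices to prove that $\mathrm{sch}$ maps $Y_{g,v}$ bijectively onto a coset of $\iota H_2(G)$.**

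## 3. Cancellation

By (M2), the closed elements $\langle1,a\rangle$, $\langle a,a\rangle$ and $\langle a,1\rangle$ are equal. Call this element $t_a$, and put $t=t_1$.

**Lemma 1.** *Let $y$ be full and $k\in G$. Then ${}^ku\,y=uy$ for every closed $u$, and $t_{ka}\,y=t_a\,y$ for every $a\in G$. In particular $t_ay=ty$.*

*Proof.* The elements $k$ for which both assertions hold are closed under multiplication, so they form a subgroup. Since $u$ and $t_a$ are central, we may place them next to any letter of $y$.

For a letter $(c)$, moves (M1) and (M3) give
$$(c)\,u={}^cu\,(c),\qquad (c)\,t_a=t_{ca}\,(c).$$
So the subgroup contains $c$. For a letter $\langle e,d\rangle$, moves (M3) and (M4) give
$$u\,\langle e,d\rangle=\langle e,d\rangle\,{}^du,\qquad t_a\,\langle e,d\rangle=\langle e,d\rangle\,t_{da}.$$
So the subgroup contains $d$. It also contains $de$, because $\langle e,d\rangle=\langle e,de\rangle$. It therefore contains every entry of $y$, and equals $G$. ∎

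In the next two lemmas, fix one of the following choices:

- $u=t$, and the *weight* of a word is its number of handles;
- $u=(c)^m$, where $c\in C$ has order $m$, and the *weight* of a word is its number of punctures in the class $\bar c$.

In both cases $u$ is closed.

**Lemma 2.** *Every word $P$ of weight greater than $N$ equals ${}^ku\,P'$ in $\mathcal M$, for some $k\in G$ and some word $P'$ whose entries generate the same subgroup as those of $P$.*

*Proof.* By (M1), any chosen letters can be moved unchanged to the right end of a word.

Suppose $u=(c)^m$. The centralizer of $c$ has at least $m$ elements, so $m|\bar c|\le N$. Hence some conjugate $c'$ of $c$ occurs as a puncture at least $m+1$ times. Then $P=P''(c')^{m+1}$, and we take $P'=P''(c')$.

Suppose $u=t$. Write
$$P=P''\langle a_1,b_1\rangle\cdots\langle a_s,b_s\rangle,$$
where $P''$ consists of punctures and $a_1=\dots=a_r=1$, with $r\ge0$ as large as possible. Since $s>N$, two of the products $b_j\cdots b_1$ coincide. So $b_j\cdots b_i=1$ for some $i\le j$.

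Move (M4) slides a handle $\langle a,b\rangle$ past a following handle $\langle *,d\rangle$, turning the former into $\langle a,db\rangle$. Slide the $i$th handle past handles $i+1,\dots,j$. It becomes $\langle a_i,1\rangle=t_{a_i}$, and the first $i-1$ handles are unchanged. Since $t_{a_i}=\langle1,a_i\rangle$ is central, $i>r$ would contradict the maximality of $r$. So $a_i=1$, and we have produced a factor $t$. ∎

The key observation is that $u$ can be removed from either end of a long word, and no move touches both ends.

**Lemma 3.** *If words of type $\tau$ have weight at least $2N+2$, then multiplication by $u$ is a bijection $X_\tau\to X_{\tau+\mathrm{type}(u)}$.*

*Proof.* Let $W$ be a full word of type $\tau+\mathrm{type}(u)$. Split it, without applying any moves, as $W=PAQ$, where $P$ is the shortest prefix and $Q$ the shortest suffix of weight $N+1$. The word $A$ is nonempty, since $W$ has weight at least $2N+3$.

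Write $P={}^ku\,P'$ and $Q={}^lu\,Q'$ as in Lemma 2. The word $P'AQ'$ is full, so Lemma 1 gives
$$P'AQ={}^lu\,P'AQ'={}^ku\,P'AQ'=PAQ'.$$
Call this element $D(W)\in X_\tau$. The left side does not involve $Q'$ and the right side does not involve $P'$, so $D(W)$ is independent of both choices.

A move alters at most two adjacent letters, so it takes place within $AQ$ or within $PA$. In the first case, the formula $D(W)=P'AQ$ shows that $D(W)$ is unchanged. In the second case, use $D(W)=PAQ'$. Hence $D$ is a well-defined map $X_{\tau+\mathrm{type}(u)}\to X_\tau$.

By Lemma 1, $uD(W)={}^ku\,P'AQ=W$. Conversely, let $V$ be a full word of type $\tau$. The suffix $Q$ of $uV$ lies in $V$, say $V=BQ$. Then $D(uV)=uBQ'={}^lu\,BQ'=V$. ∎

## 4. The group of handles

Let $\overline{\mathcal M}$ be the quotient of $\mathcal M$ by the relations $t_a=1$ for all $a\in G$. The $t_a$ are central, so $x$ and $y$ have the same image exactly when $sx=s'y$ for some products $s,s'$ of such elements.

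The branch type, the boundary and the $G$-action descend to $\overline{\mathcal M}$. So does $\mathrm{sch}$ on closed elements, by (S1) and (S2), since Hopf's formula gives $[t_a]=0$.

The following identities hold in $\overline{\mathcal M}$:

$$
\begin{aligned}
&\text{(H1)}\quad && \langle a,bd\rangle=\langle a,b\rangle\;{}^b\langle a,d\rangle,\\
&\text{(H2)} && x=\langle\partial x,b\rangle\;{}^bx,\\
&\text{(H3)} && \langle a,b\rangle\,\langle b,a\rangle=1.
\end{aligned}
$$

Identity (H1) is (M4) with $e=1$ and with $d$ replaced by ${}^bd$. Identity (H2) is (M3) with $a=1$. Identity (H3) is (H1) with $d=b^{-1}$, because (M2) gives
$$\langle bab^{-1},b^{-1}\rangle=\langle ba,b^{-1}\rangle=\langle ba,a\rangle=\langle b,a\rangle.$$

By (H3), the products of handles form a group $H\subseteq\overline{\mathcal M}$.

**Lemma 4.** *There is a homomorphism $\kappa\colon H_2(G)\to H$ with $\kappa[w]=w$ for every closed word $w$ in handles.*

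*Proof.* We embed $H$ in a central extension of $G$ in which handles become commutators. Consider a group $E\supseteq H$ with a homomorphism $\pi\colon E\to G$ extending $\partial$. Call it *good* if

- (i) $\xi x\xi^{-1}={}^{\pi\xi}x$ for all $\xi\in E$ and $x\in H$;
- (ii) $[\xi,\eta]=\langle\pi\xi,\pi\eta\rangle$ for all $\xi,\eta\in E$.

The group $H$ itself is good, by (M1) and (H2). Whenever (i) holds, (H1) shows that
$$\theta_k(\eta)=\langle k,\pi\eta\rangle\,\eta$$
is an endomorphism of $E$ for each $k\in G$. Condition (ii) then reads $\xi\eta\xi^{-1}=\theta_{\pi\xi}(\eta)$.

Let $E$ be good and $k\in G$. By (H2) and (H3), $\theta_k$ restricts to the automorphism $x\mapsto{}^kx$ of $H$. It induces the identity on $E/H$, so it is an automorphism of $E$.

Form $E'=E\rtimes\mathbb Z$, where the generator $\sigma$ of $\mathbb Z$ acts by $\theta_k$. Since $\pi\theta_k(\eta)={}^k(\pi\eta)$, we can extend $\pi$ to $E'$ by $\pi\sigma=k$.

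We claim that $E'$ is good. Condition (i) holds for $\xi\in E\cup\{\sigma\}$, and hence for all $\xi\in E'$. For (ii), note three things.

- It is symmetric in $\xi$ and $\eta$, by (H3).
- For fixed $\xi$, the elements $\eta$ satisfying it form a subgroup, since it equates two endomorphisms.
- It holds for $\xi,\eta\in E\cup\{\sigma\}$, by construction, symmetry, and $\langle k,k\rangle=1$.

Extending in one variable at a time gives (ii) on all of $E'$.

Start with $H$ and perform this step once for each $k\in G$. The result is a good $E$ with $\pi$ surjective. By (ii), $\ker\pi$ is central. So a lift $F\to E$ of the presentation $F\to G$ kills $[F,K]$, and Hopf's formula gives a homomorphism $\kappa\colon H_2(G)\to[E,E]\subseteq H$. For a closed word $w=\prod\langle a_i,b_i\rangle$ and lifts $\hat a_i,\hat b_i\in E$, condition (ii) gives
$$\kappa[w]=\prod[\hat a_i,\hat b_i]=w.\qquad∎$$

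## 5. Proof of part 1

Let $g\ge2N+2$, and let $\overline{\mathcal M}_v$ be the set of elements of $\overline{\mathcal M}$ with branch type $v$.

**Step 1: the map $X_{g,v}\to\overline{\mathcal M}_v$ is bijective.** Suppose $x,y\in X_{g,v}$ and $sx=s'y$, with $s,s'$ products of elements $t_a$. Then $s$ and $s'$ have the same length $r$. Lemma 1 gives $t^rx=t^ry$, and Lemma 3 gives $x=y$.

For surjectivity, multiply any representative by $t^g\prod_{a\in G}t_a$. This makes it full and of genus greater than $g$. Now remove factors $t$, by Lemma 3, until the genus is $g$.

We may therefore identify $Y_{g,v}$ with the set of closed elements of $\overline{\mathcal M}_v$.

**Step 2: $H$ acts transitively on $\overline{\mathcal M}_v$ by left multiplication.** Write $x\equiv y$ if $y\in Hx$. This equivalence relation respects products, since $xH\subseteq Hx$ by (M1). Every handle is equivalent to $1$. We have ${}^bx\equiv x$ by (H2), and so $xy\equiv yx$ by (M1). Thus the equivalence class of a word depends only on its branch type.

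**Step 3: $\mathrm{sch}(Y_{g,v})$ is a coset.** Let $p$ be a word in punctures with branch type $v$. Admissibility says that $\partial p\in[G,G]=\partial H$, so $Hp$ contains a closed element $x$.

By Step 2, the closed elements of $\overline{\mathcal M}_v$ are exactly the elements $wx$, with $w$ a closed word in handles. By (S1) and (S2), their invariants
$$\mathrm{sch}(wx)=\mathrm{sch}(x)+\iota[w]$$
fill out a coset of $\iota H_2(G)$.

**Step 4: $\mathrm{sch}$ is injective on $Y_{g,v}$.** Suppose that two closed elements $x$ and $wx$ have the same invariant, so that $\iota[w]=0$. By (S3) and Lemma 4, $w=\kappa[w]$ is a product of elements $\langle c,b\rangle^{\pm1}$, with $c\in C$ and $b$ commuting with $c$.

Each such $\langle c,b\rangle$ is central, and (H2) gives $\langle c,b\rangle\,(c)=(c)$. Since $v(\bar c)\ge1$, Step 2 shows that $x$ is represented by a word containing the letter $(c)$. Hence $\langle c,b\rangle x=x$, and so $wx=x$. ∎

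## 6. Proof of part 2

Assume that $C$ generates $G$ and that $v(\bar c)\ge2N+2$ for all $\bar c\subseteq C$. We show that multiplication by $t^g$ is a bijection

$$X_{0,v}\longrightarrow X_{g,v}\qquad\text{for every }g\ge0.\tag{2}$$

This map preserves $\partial$, and it preserves $\mathrm{sch}$ on closed elements. So (2) transfers the conclusion of §5 from genus $2N+2$ to genus $0$, and from there to every genus.

The element
$$z=\prod_{c\in C}(c)^{\operatorname{ord}c}$$
is closed, central and full. Let $\mathcal L=\mathcal M[z^{-1}]$. Its elements are fractions $z^{-r}x$, and $x,y\in\mathcal M$ become equal in $\mathcal L$ exactly when $z^rx=z^ry$ for some $r\ge0$. The type and the boundary extend to $\mathcal L$.

By Lemma 3, multiplication by $z^r$ is a bijection from $X_{g,v}$ onto the set of full elements of the corresponding type. Every fraction can be written with a full numerator, since $z$ is full. So $X_{g,v}$ maps bijectively onto the set of elements of $\mathcal L$ of type $(g,v)$, and we may prove (2) in $\mathcal L$.

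Each $(c)$ is invertible in $\mathcal L$, because a central power of it divides $z$. So the elements of genus zero form a group $U$, generated by the punctures. The homomorphism $\partial\colon U\to G$ is surjective, and (M1) gives

$$x\,(c)\,x^{-1}=({}^{\partial x}c)\qquad\text{for all }x\in U.\tag{3}$$

In particular, its kernel is central.

**Surjectivity.** Lemma 1 gives $t_bz=tz$, so $t_b=t$ in $\mathcal L$. Given a handle $\langle a,b\rangle$, choose a word $p$ in punctures with $\partial p=a$. By (M3),
$$p\,t=p\,\langle1,b\rangle=\langle a,b\rangle\;{}^bp.$$
So every handle lies in $tU$, and every element of genus $g$ lies in $t^gU$.

**Injectivity.** Define a multiplicative map $\lambda$ from words to $U$ by
$$(c)\mapsto(c),\qquad\langle a,b\rangle\mapsto[\hat a,\hat b],$$
where $\hat a,\hat b\in U$ are lifts of $a,b$. The choice of lifts does not matter, because $\ker\partial$ is central.

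We check that $\lambda$ respects each move. Lift the entries on the left side to $U$, using $(c)$ as the lift of a puncture entry $c$. Then apply the formulas of the move in the group $U$. This produces lifts of the entries on the right side. By (3), each new puncture entry $c'$ again has the lift $(c')$. By (F), the two sides have the same boundary computed in $U$, and these boundaries are their values under $\lambda$.

Hence $\lambda$ defines a homomorphism $\mathcal L\to U$. It is the identity on $U$ and sends $t$ to $1$. Therefore $\lambda(t^gx)=x$ for all $x\in U$. This proves (2), and completes the proof of the Theorem. ∎
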